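\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\fhat}{\hat{f}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Stahn's quantified Tauberian theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Stahn's Tauberian theorem gives an $L^p$-rate of decay for a function whose Laplace transform extends to a region described by a function $M$ and is bounded there by a second function $K$. We prove it with Taylor's formula, Minkowski's inequality and Cauchy's theorem for a rectangle. Neither the Denjoy-Carleman theorem nor Carleson measures are needed, and no derivative of the transform is estimated. The proof treats all $1\leq p\leq\infty$ and Tauberian conditions of every order at once, and it requires no upper bound on the growth of $K$.
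\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Quantified Tauberian theorems turn bounds on a Laplace transform into rates of decay. They have become a standard tool for $C_0$-semigroups and wave equations, see \cite{BD,BT,CS,BBT,Stahn,Stahn2,Debruyne} and the survey \cite{CST}.

The setting is as follows. A function $f$ on $\R_+$, with values in a complex Banach space $X$, has a derivative in $L^p$. Its Laplace transform $\fhat$ continues analytically into
\begin{equation*}
 \Omega_M = \left\{ z\in\C;\ -\frac{1}{M(\abs{\Im z})} < \Re z < 0 \right\}
\end{equation*}
and is bounded there by $K(\abs{\Im z})$. Here $M,K:\R_+\to[2,\infty)$ are continuous and increasing.

Batty and Duyckaerts \cite{BD} treated $p=\infty$ and $K=M$ by the contour method of Newman \cite{Newman}. Batty, Borichev and Tomilov \cite{BBT} extended this to finite $p$ and to functions $K$ of polynomial growth in $s$ and $M(s)$. Chill and Seifert \cite{CS} found a second approach to the case $p=\infty$, which follows Ingham \cite{Ingham} in convolving $f$ with a band-limited kernel. Building on it, Stahn \cite[Theorem 1.1]{Stahn} reached all $K$ such that
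\begin{enumerate}
 \item[(i)] $K(s)\geq\max\{s,M(s)\}$ for all $s>1$,
 \item[(ii)] $K(s)=O\big(\exp\exp\big((sM(s))^{1-\varepsilon}\big)\big)$ as $s\to\infty$, for some $\varepsilon\in(0,1)$.
\end{enumerate}
For pointwise rates, that is for $p=\infty$, condition (ii) was later removed by Debruyne \cite{Debruyne}, as part of a theory which also covers one-sided Tauberian conditions and non-analytic boundary behaviour. The optimality of the rates is studied in \cite{BT,Stahn,DS,Debruyne}.

Our purpose is to give a short and elementary proof of the whole of Stahn's theorem. Put $M_K(s)=M(s)\log K(s)$. Under (i) this function is unbounded, and we let
\begin{equation*}
 w_{M_K}(t)=
 \begin{cases}
  \max\{s\geq0;\ M_K(s)=t\} & \text{if } t\geq M_K(1),\\
  1 & \text{otherwise.}
 \end{cases}
\end{equation*}

\begin{theorem}\label{thm: Laplace}
 Let $m\in\N$, $1\leq p\leq\infty$, and let $f\in L^1_{loc}(\R_+;X)$ have a weak derivative $f^{(m)}\in L^p(\R_+;X)$. Let $M,K:\R_+\to[2,\infty)$ be continuous increasing functions which satisfy \textup{(i)}. Suppose that $\fhat$ has an analytic extension to $\Omega_M\cup\C_+$ with
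 \begin{equation}\label{eq: bound}
  \|\fhat(z)\|\leq K(\abs{\Im z}) \quad\text{for all } z\in\Omega_M.
 \end{equation}
 Then, whenever $0<c_1<(m+2+1/p)^{-1}$,
 \begin{equation}\label{eq: rate}
  \big(t\mapsto w_{M_K}(c_1t)^m\norm{f(t)}\big)\in L^p(\R_+).
 \end{equation}
\end{theorem}

\begin{remark}
 Stahn's theorem asserts (\ref{eq: rate}) for some $c_1>0$, under the additional hypotheses (ii) and $p>1$. For $m=1$ the endpoint $p=1$ is included in the statements of \cite[Theorem 4.1]{BBT} and \cite[Theorem 3.2]{CST}, both of which restrict the growth of $K$. We know of no earlier removal of (ii) for finite $p$.
\end{remark}

The same argument gives the Fourier variant \cite[Theorem 1.5]{Stahn}, again without (ii). In \cite{Stahn} this variant is the route to the main theorem. Here it is a by-product.

\begin{theorem}\label{thm: Fourier}
 Theorem \ref{thm: Laplace} remains true if the hypothesis on $\fhat$ is replaced by the following one. The distributional Fourier transform $F$ of $f$, where $f$ is extended by zero, is a smooth function and
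 \begin{equation}\label{eq: F bound}
  \|F^{(j)}(s)\|\leq j!\,K(\abs{s})M(\abs{s})^j \quad\text{for all } s\in\R,\ j\in\N_0.
 \end{equation}
\end{theorem}

As in \cite{CS,Stahn} we write $f=J_1+J_2$, where $J_2$ arises from $f$ by cutting off the high frequencies. Our cut-off is a fixed smooth function convolved with Landau's kernel, the probability density proportional to $(1-s^2)^N$ on $[-1,1]$. On the time side this convolution is multiplication by a function of modulus at most one, so the estimate of $J_1$ does not depend on $N$. On the frequency side it makes $J_2$ an average of contour integrals containing the factor $(1+z^2)^N$. This factor is exponentially small near the end points $\pm i$, where the contour has to return to the imaginary axis. With $N$ proportional to $\log K$ it absorbs the bound $K$, however large that is.

Several of these ideas have earlier sources. Replacing one cut-off by a sequence of cut-offs which imitates an analytic function goes back to Ehrenpreis and H\"ormander, and this is how Debruyne \cite{Debruyne} removes (ii). His work is the closest to ours. The factor $1+z^2$ is Newman's \cite{Newman}, and its powers appear in \cite{BBT}, with an exponent independent of $t$. Smoothing a frequency cut-off by an analytic kernel before moving the contour is a device of Burq \cite[Section 4]{Burq}, whose kernel is a Gaussian. What we add is the observation that averaging translates of a high power of Newman's factor gives a sequence of cut-offs for which both estimates are immediate.

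This removes the main steps of the earlier proofs for general $K$. The proof in \cite{Stahn} first converts (\ref{eq: bound}) into bounds on all derivatives of $F$, which requires a separate estimate in the right half-plane. It then takes a cut-off from the Denjoy-Carleman theorem, integrates by parts $N$ times and estimates the resulting Leibniz sum. The proof in \cite{Debruyne} avoids the Denjoy-Carleman theorem, but it also works with derivatives of high order and has to construct cut-offs for which these are controlled. We use (\ref{eq: bound}) as it stands, and need no bounds on derivatives of either the transform or the cut-off. For finite $p$, both \cite{BBT} and \cite{Stahn} rely on Carleson's embedding theorem. We keep the parameters constant on intervals of length one, and then Minkowski's inequality is enough.

Section \ref{sec: Laplace} contains the complete proof of Theorem \ref{thm: Laplace}. The other two sections are complements. In Section \ref{sec: Fourier} we prove Theorem \ref{thm: Fourier}, and in Section \ref{sec: constant} we show that the proof allows every $c_1<1$ when $K$ grows fast.

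\subsection{Notation}
We write $\R_+=[0,\infty)$, $\C_+=\{z\in\C;\ \Re z\geq0\}$, $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $1/\infty=0$. Increasing functions need not be strictly increasing. The inverse Fourier transform is $\Fourier^{-1}\psi(u)=\frac{1}{2\pi}\int_\R e^{isu}\psi(s)\,ds$. The letter $C$ stands for constants which may depend on $f$, $m$, $p$ and the fixed cut-off functions, but never on $t$ or on the parameters $r$ and $N$.

\section{Proof of Theorem \ref{thm: Laplace}}\label{sec: Laplace}

Since $f^{(m)}\in L^p$, the functions $f,\ldots,f^{(m-1)}$ are continuous and polynomially bounded. In particular only large $t$ matter in (\ref{eq: rate}). We multiply $f$ by a smooth function which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. This changes $\fhat$ by an entire function which is bounded for $\Re z\geq-1/2$. We may therefore assume that $f$ is defined on $\R$ and vanishes on $(-\infty,1]$, that $h=\|f^{(m)}(\cdot)\|$ belongs to $L^p(\R)$, and that (\ref{eq: bound}) holds with $CK$ in place of $K$.

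Fix $\psi\in C_c^\infty(\R)$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$, and let $\phi=\Fourier^{-1}\psi$. For $N\in\N$ let
\begin{equation*}
 \beta_N(s)=b_N(1-s^2)^N 1_{[-1,1]}(s),
\end{equation*}
with $b_N$ chosen so that $\int\beta_N=1$. From $1-s^2\geq1-\abs{s}$ on $[-1,1]$ we get $b_N\leq(N+1)/2\leq N$. Our kernel is the Schwartz function
\begin{equation*}
 \phi_N(u)=\Fourier^{-1}(\psi*\beta_N)(u)=\phi(u)\int_{-1}^1e^{isu}\beta_N(s)\,ds .
\end{equation*}
The last integral has modulus at most $1$, and $\psi*\beta_N=1$ on $[-1,1]$. Hence
\begin{equation}\label{eq: kernel}
 \abs{\phi_N}\leq\abs{\phi},\qquad \int_\R\phi_N(u)\,du=1,\qquad \int_\R u^j\phi_N(u)\,du=0\quad(j\in\N).
\end{equation}
For $r\geq1$ we define
\begin{equation*}
 J_2(t,r,N)=\int_\R f\Big(t-\frac ur\Big)\phi_N(u)\,du,\qquad J_1(t,r,N)=f(t)-J_2(t,r,N).
\end{equation*}

\subsection{Estimation of $J_1$}

\begin{lemma}\label{lem: J1}
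 Let $r:\R_+\to[1,\infty)$ and $N:\R_+\to\N$ be constant on each interval $[n-1,n)$, $n\in\N$. Then $t\mapsto r(t)^m\norm{J_1(t,r(t),N(t))}$ belongs to $L^p(\R_+)$.
\end{lemma}

\begin{proof}
 By Taylor's formula, for all $t,v\in\R$,
 \begin{equation*}
  \Big\|f(t-v)-\sum_{j=0}^{m-1}\frac{(-v)^j}{j!}f^{(j)}(t)\Big\|\leq\abs{v}^m\int_0^1h(t-\theta v)\,d\theta .
 \end{equation*}
 We take $v=u/r(t)$ and integrate against $\phi_{N(t)}(u)$. By (\ref{eq: kernel}) the sum contributes exactly $f(t)$, and so
 \begin{equation}\label{eq: J1 pointwise}
  r(t)^m\norm{J_1(t,r(t),N(t))}\leq\int_\R\int_0^1\abs{u}^m\abs{\phi(u)}\,h\Big(t-\frac{\theta u}{r(t)}\Big)\,d\theta\,du .
 \end{equation}
 Fix $\theta$ and $u$. The map $t\mapsto t-\theta u/r(t)$ translates each interval $[n-1,n)$ by at most $\abs{u}$, so no point lies in more than $2\abs{u}+2$ of the translated intervals. Therefore $t\mapsto h(t-\theta u/r(t))$ has $L^p$-norm at most $(2\abs{u}+2)^{1/p}\norm{h}_{L^p}$. By Minkowski's integral inequality the $L^p$-norm of the right-hand side of (\ref{eq: J1 pointwise}) is at most
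 \begin{equation*}
  \norm{h}_{L^p}\int_\R(2\abs{u}+2)^{1/p}\abs{u}^m\abs{\phi(u)}\,du<\infty. \qedhere
 \end{equation*}
\end{proof}

\subsection{Estimation of $J_2$}

\begin{lemma}\label{lem: J2}
 If $r\geq6$, $N\in\N$ and $t>NM(4r)$, then
 \begin{equation*}
  \norm{J_2(t,r,N)}\leq CrNK(4r)\,e^{-(1-2/r)N}.
 \end{equation*}
\end{lemma}

\begin{proof}
 We start from
 \begin{equation}\label{eq: Parseval}
  J_2(t,r,N)=\frac{r}{2\pi}\int_\R e^{irst}\fhat(irs)\,(\psi*\beta_N)(s)\,ds .
 \end{equation}
 For the integrable function $e^{-\varepsilon\,\cdot}f$ in place of $f$ this is Fubini's theorem. We may let $\varepsilon\downarrow0$ because $f$ is polynomially bounded and $\fhat$ is continuous on $\C_+$. Writing out the convolution gives
 \begin{equation}\label{eq: average}
  J_2(t,r,N)=\frac{rb_N}{2\pi i}\int_{-3}^3\psi(\sigma)e^{ir\sigma t}\left[\int_{-i}^{i}e^{rtz}(1+z^2)^N\fhat\big(r(z+i\sigma)\big)\,dz\right]d\sigma .
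 \end{equation}

 Let $\delta=N/(rt)$, so that $r\delta<1/M(4r)\leq1/2$, and consider the rectangle
 \begin{equation*}
  Q=\{x+is;\ -\delta\leq x\leq0,\ \abs{s}\leq1\}.
 \end{equation*}
 For $z=x+is\in Q$ and $\abs{\sigma}\leq3$ the point $r(z+i\sigma)$ has imaginary part in $[-4r,4r]$ and real part in $(-1/M(4r),0]$. Hence $\fhat$ is analytic at this point and bounded by $CK(4r)$. Moreover
 \begin{equation*}
  |1+z^2|\leq1-s^2+\delta^2+2\delta\leq1-s^2+\frac2r .
 \end{equation*}
 By Cauchy's theorem we may replace the segment $[-i,i]$ in (\ref{eq: average}) by the other three sides of $Q$, whose total length is less than $3$. There
 \begin{equation*}
  \big|e^{rtz}(1+z^2)^N\big|\leq
  \begin{cases}
   e^{-N}(1+2/r)^N & \text{on the side } x=-\delta,\\
   (2/r)^N & \text{on the sides } s=\pm1.
  \end{cases}
 \end{equation*}
 As $r\geq6$, both bounds are at most $e^{-(1-2/r)N}$. Together with $b_N\leq N$ this proves the lemma.
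\end{proof}

\subsection{Choice of $r$ and $N$}\label{sec: choice}
For large $n\in\N$ and $t\in[n-1,n)$ we put
\begin{equation*}
 R=w_{M_K}(c_1n),\qquad r=\frac R4,\qquad N=\left\lfloor\frac{n}{M(R)}\right\rfloor-1 .
\end{equation*}
For the finitely many remaining $n$ we put $r=N=1$. As $n\to\infty$ we have $K(R)\geq R\to\infty$ and $M(R)\log K(R)=c_1n$, whence $N=c_1^{-1}\log K(R)+O(1)$. So for large $n$ we have $r\geq6$, $N\geq1$ and $NM(4r)\leq n-2<t$. Lemma \ref{lem: J2} now gives
\begin{equation}\label{eq: J2 final}
 R^m\norm{J_2(t,r,N)}\leq R^{m+1}K(R)^{1-1/c_1+o(1)}\qquad(t\to\infty).
\end{equation}
By (i) we have $R\leq K(R)$ and $c_1t\leq K(R)\log K(R)$. The right-hand side of (\ref{eq: J2 final}) is therefore at most
\begin{equation*}
 K(R)^{-a+o(1)}\leq t^{-a+o(1)},\qquad\text{where } a=\frac1{c_1}-m-2>\frac1p .
\end{equation*}
Thus $R^m\norm{J_2}$ is in $L^p$ near infinity. The same holds for $R^m\norm{J_1}$ by Lemma \ref{lem: J1}. Since $f=J_1+J_2$ and $w_{M_K}(c_1t)\leq R$, Theorem \ref{thm: Laplace} follows. \qed

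\section{Proof of Theorem \ref{thm: Fourier}}\label{sec: Fourier}

By (\ref{eq: F bound}) the function $F$ is real analytic, and for each $s\in\R$ the series
\begin{equation*}
 G(z)=\sum_{j=0}^\infty\frac{F^{(j)}(s)}{j!}(-iz-s)^j
\end{equation*}
converges in the disc $\abs{z-is}<1/M(\abs{s})$, with $G(i\sigma)=F(\sigma)$ on the vertical diameter. If two such discs meet, they share a segment of the imaginary axis. The series therefore define a single analytic function $G$ on a neighbourhood of $\Omega_M\cup i\R$. Choose $\lambda>1$ with $\lambda c_1<(m+2+1/p)^{-1}$. Taking $s=\Im z$ and summing a geometric series, we find
\begin{equation*}
 \norm{G(z)}\leq\frac{\lambda}{\lambda-1}K(\abs{\Im z})\quad\text{for } z\in\Omega_{\lambda M}.
\end{equation*}

Now we follow Section \ref{sec: Laplace} with $G$ in place of $\fhat$. The modification of $f$ on $[0,2]$ changes $G$ by the same entire function as before, and Lemma \ref{lem: J1} is unaffected. Identity (\ref{eq: Parseval}) holds by the definition of the distributional Fourier transform. Hence Lemma \ref{lem: J2} holds for $t>\lambda NM(4r)$, with $C$ depending on $\lambda$. In Subsection \ref{sec: choice} we take $N=\lfloor n/(\lambda M(R))\rfloor-1$. This replaces $1/c_1$ by $1/(\lambda c_1)$ in (\ref{eq: J2 final}) and in the definition of $a$, and we still have $a>1/p$. \qed

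\section{On the constant $c_1$ in Theorem \ref{thm: Laplace}}\label{sec: constant}

When $w_{M_K}$ grows faster than every polynomial, the value of $c_1$ can affect the rate itself. For $p=\infty$ and $K$ of superpolynomial growth, Stahn \cite[Section 4.1]{Stahn} obtains every $c_1<1$, assuming (ii) and $K(s)\geq c(1+s)^{-m}M(2s)^2$. He also shows that no $c_1>1$ is possible for a large class of $M$ and $K$. For $m=1$ and $p=\infty$, Debruyne \cite[Theorem 1.3]{Debruyne} reaches this range without the two extra assumptions. Our proof yields it for all $m$, and has a counterpart for finite $p$.

\begin{theorem}
 In the situation of Theorem \ref{thm: Laplace}, the conclusion \textup{(\ref{eq: rate})} holds for all $c_1\in(0,1)$ in each of the following cases:
 \begin{enumerate}
  \item[(a)] $p=\infty$ and $\log s=o(\log K(s))$ as $s\to\infty$,
  \item[(b)] $1\leq p\leq\infty$ and $\log(sM(s))=o(\log K(s))$ as $s\to\infty$.
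 \end{enumerate}
\end{theorem}

\begin{proof}
 The upper bound on $c_1$ was used only after (\ref{eq: J2 final}). In both cases $R=K(R)^{o(1)}$, so the right-hand side of (\ref{eq: J2 final}) equals $K(R)^{1-1/c_1+o(1)}$. For $c_1<1$ this is bounded, which proves (a). In case (b) we also have $c_1t\leq M(R)\log K(R)=K(R)^{o(1)}$, so the same expression decays faster than every power of $t$.
\end{proof}

\end{document}
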